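\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{On the extended weight monoid and Carath\'eodory's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a spherical subgroup of a simply connected semisimple group $G$. Pezzini and van Pruijssen compute the generators of the extended weight monoid of $G/K$ from a linear system attached to a minimal parabolic subset of colors, and their main theorem says that this system has only one solution. We show that this follows in a few lines from the minimality of the subset, by Carath\'eodory's argument for convex cones.

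We also give a short proof of their theorem that the spherical functions of a multiplicity free system span a free module of finite rank over the algebra of biinvariant functions, when that algebra is polynomial. The proof uses no classification and does not require the system to be strictly indecomposable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Let $G$ be a simply connected semisimple complex group and $K\subseteq G$ a spherical subgroup. The extended weight monoid $\widetilde\Gamma(G/K)$ records which irreducible representations of $G$ occur in the representations induced from characters of $K$. It is a free monoid, with one generator $(\omega_D,\chi_D)$ for each color $D$ of $G/K$. When $K$ is a parabolic subgroup of a reductive subgroup $H\subseteq G$, it labels matrix-valued spherical functions of the pair $(G,H)$, and these lead to matrix-valued orthogonal polynomials, see e.g.~\cite{KPR}.

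For reductive $K$ the generators are known from the work of Kr\"amer \cite{Kr} and Avdeev \cite{Av10}, and for connected solvable $K$ from that of Avdeev and Gorfinkel \cite{AG}. There are two general methods. Avdeev \cite{Av21} starts from a regular embedding of $K$ in a parabolic subgroup. Pezzini and van Pruijssen \cite{PP} start from the homogeneous spherical datum. They read off some generators from a flag variety $G/Q$, where $Q$ is minimal among the parabolic subgroups containing $K$, and they prove that the linear relations given by the spherical roots determine the rest \cite[Theorem~6.4]{PP}.

Their proof computes the rank of the linear system from the structure of $K$. It uses a Levi subgroup of $K$ that is very reductive in a Levi subgroup of $Q$, a lemma on characters of very reductive subgroups, and two formulae for ranks of character groups, one of which extends a lemma of Bravi and Pezzini \cite[Lemma~3.2.1]{BP}. This settles the case where the spherical roots span the weight lattice over $\QQ$. The general case is then reduced to that one by means of the wonderful closure of $K$.

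\subsection{Results}

Our \textbf{main result} is a proof of \cite[Theorem~6.4]{PP} that needs none of these tools, see Theorem~\ref{thm:main}. The unknowns of the system are indexed by a set of colors that is minimal for the property that some non-negative combination of them is positive on all spherical roots. If there were two solutions, their difference would give a linear relation between these colors. Subtracting a multiple of the relation from the combination would eliminate a color, against minimality. This is the classical proof of Carath\'eodory's theorem, and our contribution is to notice that it applies here.

The sections before Section~\ref{s:computing} only serve to write down the system. They contain two known facts, both also used in \cite{PP}: the description of $\widetilde\Gamma(G/K)$ by colors, and the correspondence between parabolic subsets of colors and parabolic subgroups containing $K$. We prove both directly. Thus the only result that we take from the theory of spherical varieties is the one that defines the spherical roots.

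Our \textbf{second result} is a short proof of the other theorem of that paper, \cite[Theorem~9.12]{PP}, on the freeness of modules of spherical functions, see Theorem~\ref{thm:free}. The original proof relies on the classification of reductive spherical pairs, through \cite[Lemma~9.2 and Remark~9.3]{PP}. We identify the modules with homogeneous components of one polynomial ring, and replace the classification by duality and unique factorization. The tables of \cite{PP}, which apply the main theorem case by case, are not recomputed here.

\section{Notations}\label{s:notations}

Throughout, $G$ is a connected, simply connected semisimple group over $\CC$, and subgroups are closed. We write $\Chi(K)$ for the character group of a group $K$, in additive notation, $K^\circ$ for its identity component and $K^u$ for its unipotent radical. Let $B,B^-$ be opposite Borel subgroups of $G$ and $T=B\cap B^-$. Let $S$ be the set of simple roots and $\omega_\alpha$, $\alpha\in S$, the fundamental weights. The group $G\times G$ acts on $\CC[G]$ by $((g_1,g_2)f)(x)=f(g_1^{-1}xg_2)$, and $gf$ stands for the left translate $(g,e)f$. The ring $\CC[G]$ is factorial and its units are constant.

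We use two standard consequences of the Bruhat decomposition.
\begin{enumerate}
\item[(F1)] For $\alpha\in S$ the prime divisor $\overline{Bs_\alpha B^-}$ of $G$ has an equation $f_\alpha$, which is a $B\times B^-$-eigenvector of weight $(\omega_\alpha,-\omega_\alpha)$. Let $Q\supseteq B^-$ be a parabolic subgroup and $S_Q$ the set of simple roots that are not roots of $Q$. Then $BQ=B^uQ$ is the complement of the zero set of $\prod_{\alpha\in S_Q}f_\alpha$, and $Q$ is the common stabilizer of the lines $\CC f_\alpha$, $\alpha\in S_Q$, under right translation. In particular $\omega_\alpha$ extends to a character of $Q$ for $\alpha\in S_Q$.
\item[(F2)] If $V$ is a simple $G$-module with highest weight vector $f$, and $Z$ is the closed $G$-orbit in the space $\PP(V^*)$ of lines in $V^*$, then $\{z\in Z: f(z)\neq0\}$ is the open $B$-orbit of $Z$.
\end{enumerate}

\section{Spherical varieties}

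Let $K\subseteq G$ be a {\em spherical} subgroup, not necessarily connected. This means that $B$ has an open orbit in $X=G/K$. The finitely many $B$-stable prime divisors of $X$ are the {\em colors}, and they form the set $\Delta$. Let $\Xi$ be the lattice of weights of $B$-eigenvectors in $\CC(X)$. The eigenvector $h_\xi$ of weight $\xi\in\Xi$ is unique up to a scalar. Its order $c(D,\xi)$ along $D\in\Delta$ defines the {\em Cartan pairing}.

By an {\em invariant valuation} we mean a $G$-invariant discrete $\QQ$-valued valuation $v$ of $\CC(X)$ that vanishes on $\CC^\times$. It gives a linear form $\xi\mapsto v(h_\xi)$ on $\Xi$. The set $\Sigma$ of {\em spherical roots} is the linearly independent set of primitive elements of $\Xi$ such that the forms obtained in this way are exactly the rational linear forms that are $\le0$ on $\Sigma$, see \cite[\S3]{Br90}. By duality of polyhedral cones,
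\begin{equation}\label{eq:cone}
v(h_\xi)\ge0\text{ for all invariant valuations $v$}
\quad\Longleftrightarrow\quad
-\xi\in\Span_{\QQ_{\ge0}}\Sigma .
\end{equation}

\begin{definition}\label{def:parabolic}
A subset $\Delta'\subseteq\Delta$ is {\em parabolic} if there are rational numbers $a_D\ge0$ such that $\sum_{D\in\Delta'}a_D\,c(D,\sigma)>0$ for all $\sigma\in\Sigma$.
\end{definition}

\begin{lemma}\label{lemma:constant}
A subset $\Delta'\subseteq\Delta$ is parabolic if and only if the constants are the only $B$-eigenvectors $h\in\CC(X)$ that have no pole along any $D\in\Delta'$ and satisfy $v(h)\ge0$ for all invariant valuations $v$.
\end{lemma}

\begin{proof}
By Ville's form of the Farkas lemma (see \cite[Chapter~7]{Sch}), for a rational matrix $M$ exactly one of the following holds: there is a rational row vector $a\ge0$ such that all entries of $aM$ are positive, or there is an integral column vector $n\ge0$, $n\ne0$, with $Mn\le0$. Take $M=(c(D,\sigma))_{D\in\Delta',\sigma\in\Sigma}$ and put $\xi=-\sum n_\sigma\sigma$. We see that $\Delta'$ fails to be parabolic exactly when some non-zero $\xi\in\Xi$ has $-\xi\in\Span_{\QQ_{\ge0}}\Sigma$ and $c(D,\xi)\ge0$ for all $D\in\Delta'$. Now apply~\eqref{eq:cone}.
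\end{proof}

\section{The extended weight monoid}

\begin{definition}
The {\em extended weight monoid} $\widetilde\Gamma(X)\subseteq\Chi(T)\times\Chi(K)$ consists of the weights of the $B\times K$-eigenvectors in $\CC[G]$.
\end{definition}

For $D\in\Delta$ let $f_D\in\CC[G]$ be an equation of the pull-back of $D$ to $G$. Being unique up to a scalar, it is a $B\times K$-eigenvector. We call its weight $(\omega_D,\chi_D)$. The next statement is standard, see \cite[Lemme~6.2.2]{Lu} and \cite[Section~2.1]{Br07}.

\begin{proposition}\label{prop:generators}
Up to scalars, the $B\times K$-eigenvectors in $\CC[G]$ are the monomials in the $f_D$. The weights $(\omega_D,\chi_D)$ generate $\widetilde\Gamma(X)$ freely, and
\begin{equation}\label{eq:roots}
\sum_{D\in\Delta}c(D,\sigma)\,(\omega_D,\chi_D)=(\sigma,0)\qquad\text{for all }\sigma\in\Sigma .
\end{equation}
\end{proposition}

\begin{proof}
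The divisor of a $B\times K$-eigenvector $f\in\CC(G)$ is $B\times K$-invariant, so it is the pull-back of a divisor $\sum n_DD$ on $X$. Hence $f$ is a scalar multiple of $\prod f_D^{n_D}$, and it is regular if and only if all $n_D\ge0$. If $f$ has weight $(0,0)$, then it is a $B$-invariant rational function on $X$, so it is constant and all $n_D$ vanish. This proves freeness. Taking $f=h_\sigma$ gives \eqref{eq:roots}.
\end{proof}

\section{Parabolic subsets and morphisms}

For a parabolic subgroup $Q\supseteq K$, let $\Delta_Q$ be the set of colors that dominate $G/Q$ under the projection $X\to G/Q$. These are the colors whose image meets the open $B$-orbit of $G/Q$.

Conjugating $K$ and $Q$ by the same element only changes the $f_D$ by a right translation, so suppose that $Q\supseteq B^-$. By (F1), the colors outside $\Delta_Q$ are the divisors $D_\alpha$ with equations $f_\alpha$, for $\alpha\in S_Q$. Therefore
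\begin{equation}\label{eq:flag}
(\omega_{D_\alpha},\chi_{D_\alpha})=(\omega_\alpha,-\omega_\alpha|_K)\qquad\text{for all }D_\alpha\in\Delta\smallsetminus\Delta_Q .
\end{equation}
In the usual terminology, $\alpha$ is the only simple root that moves $D_\alpha$.

The following proposition is a known special case of Knop's description of morphisms with connected fibers \cite[Theorem~4.4]{Kn}; see also \cite[\S3.3]{Lu} and \cite[Proposition~4.6]{PP}. We prove it by the basic devices of Luna--Vust theory, without the classification of embeddings.

\begin{proposition}\label{prop:parabolic}
The map $Q\mapsto\Delta_Q$ is an isomorphism of ordered sets from the parabolic subgroups of $G$ containing $K$ onto the parabolic subsets of $\Delta$.
\end{proposition}

\begin{proof}
Clearly $Q\subseteq Q'$ implies $\Delta_Q\subseteq\Delta_{Q'}$. The converse holds because, by (F1), $Q$ is the common stabilizer of the lines $\CC f_D$, $D\notin\Delta_Q$, under right translation.

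We show that $\Delta_Q$ is parabolic. By Chevalley's theorem $X$ is an orbit in $\PP(W)$ for some $G$-module $W$. Let $\overline X$ be the normalization of the closure of $X$ in $\PP(W)\times G/Q$, and let $h$ be an eigenvector as in Lemma~\ref{lemma:constant} for the subset $\Delta_Q$. The prime divisors in $\overline X\smallsetminus X$ define invariant valuations, so $h$ has poles only along colors outside $\Delta_Q$. Hence $h$ is regular on the part of $\overline X$ lying over the open $B$-orbit $\Omega\subseteq G/Q$. It takes finitely many values on the fiber over a point of $\Omega$, because this fiber is complete. Since $h$ is $B^u$-invariant and $B^u$ is transitive on $\Omega$, it takes finitely many values on a dense open subset of $\overline X$. So $h$ is constant, and Lemma~\ref{lemma:constant} applies.

Now let $\Delta'$ be parabolic, and set $f=\prod_{D\notin\Delta'}f_D$. The left translates of $f$ span a simple $G$-module $V$ with highest weight vector $f$, on which $K$ acts from the right by a character. Evaluation therefore defines an equivariant morphism $\varphi\colon X\to\PP(V^*)$. Let $Y$ be the closure of its image, and let $Y_f\subseteq Y$ be the $B$-stable affine open subset where $f\ne0$. The algebra $\CC[Y_f]\subseteq\CC(X)$ is generated by the functions $gf/f$, $g\in G$. They have no pole along any $D\in\Delta'$. They also satisfy $v(gf/f)=0$ for every invariant valuation $v$, because $g\mapsto v(gf/f)$ is a homomorphism from the perfect group $G$ to $\QQ$. By Lemma~\ref{lemma:constant}, all $B$-eigenvectors in $\CC[Y_f]$ are constant.

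The closed $G$-orbit $Z\subseteq Y$ meets $Y_f$ by (F2). So the ideal of $Z\cap Y_f$ in $\CC[Y_f]$ is proper and contains no $B$-eigenvector. Being $B$-stable, it is zero by the Lie--Kolchin theorem. Hence $Y=Z$, and $\varphi$ is the projection $X\to G/Q$ for a parabolic subgroup $Q\supseteq K$. By (F2) again, $Y_f$ is the open $B$-orbit of $G/Q$. Thus $\Delta_Q$ consists of the colors on which $f$ does not vanish identically, that is, $\Delta_Q=\Delta'$.
\end{proof}

\section{Computing the extended weight monoid}\label{s:computing}

By Proposition~\ref{prop:parabolic}, choosing a minimal parabolic subset $\Delta'=\Delta_Q$ is the same as choosing a parabolic subgroup $Q$ that is minimal among those containing $K$. As before, we conjugate $K$ and $Q$ so that $Q\supseteq B^-$. The following is \cite[Theorem~6.4]{PP}.\footnote{The statement there prescribes \eqref{eq:flag} for $D\in\Delta'$. As its proof shows, $D\notin\Delta'$ is meant.}

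\begin{theorem}\label{thm:main}
Let $K\subseteq G$ be any spherical subgroup and $\Delta'=\Delta_Q$ a minimal parabolic subset of $\Delta$. Consider the equations \eqref{eq:flag} for the colors outside $\Delta'$ and the equations \eqref{eq:roots} for all spherical roots, with characters restricted to $K^\circ$. Then $(\omega_D,\chi_D|_{K^\circ})_{D\in\Delta}$ is their only solution with values in $\Chi(T)\times\Chi(K^\circ)$.
\end{theorem}

\begin{proof}
Suppose there are two different solutions. By \eqref{eq:flag} they agree outside $\Delta'$. The group $\Chi(T)\times\Chi(K^\circ)$ is free abelian, so a suitable coordinate of their difference gives integers $b_D$, not all zero, with
\[
\sum_{D\in\Delta'}b_D\,c(D,\sigma)=0\qquad\text{for all }\sigma\in\Sigma .
\]
Changing signs if necessary, we may assume that some $b_D$ is positive. Choose $(a_D)_{D\in\Delta'}$ as in Definition~\ref{def:parabolic}, and set $t=\min\{a_D/b_D : b_D>0\}$. The numbers $a_D-tb_D$ are non-negative, at least one of them is zero, and
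\[
\sum_{D\in\Delta'}(a_D-tb_D)\,c(D,\sigma)=\sum_{D\in\Delta'}a_D\,c(D,\sigma)>0\qquad\text{for all }\sigma\in\Sigma .
\]
So a proper subset of $\Delta'$ is parabolic, which contradicts minimality.
\end{proof}

\begin{remark}
For connected $K$ the theorem yields both components of all generators of $\widetilde\Gamma(X)$. In general the restriction to $K^\circ$ cannot be dropped. If $K$ is the normalizer of $T$ in $\SL(2)$, then $\Delta'=\Delta=\{D\}$, $\Sigma=\{2\alpha\}$ and $c(D,2\alpha)=2$. The equation $2\chi_D=0$ has two solutions in $\Chi(K)\cong\ZZ/2\ZZ$.
\end{remark}

\section{An example}

Let $G$ be of type $\mathsf G_2$, with short simple root $\alpha_1$, and let $K$ be a maximal parabolic subgroup of $\SL(3)\subset G$. According to \cite[Appendix~C]{PP}, the spherical roots are $\sigma_1=\alpha_1=2\omega_1-\omega_2$ and $\sigma_2=\alpha_1+\alpha_2=\omega_2-\omega_1$. There are two colors $D_1^\pm$ moved by $\alpha_1$ and one color $D_2$ moved by $\alpha_2$, with Cartan pairing
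\[
\begin{array}{c|rr}
 &\sigma_1&\sigma_2\\ \hline
D_1^+&1&0\\
D_1^-&1&-1\\
D_2&-1&1
\end{array}
\]
The combination $2D_1^++D_1^-+2D_2$ takes the value $1$ on both spherical roots, and $D_1^-+D_2$ vanishes on both. The step used in the proof of Theorem~\ref{thm:main} leaves $2D_1^++D_2$. So $\{D_1^+,D_2\}$ is parabolic, and it is visibly minimal. The color $D_1^-$ has weight $(\omega_1,-\omega_1|_K)$ by \eqref{eq:flag}. Equation \eqref{eq:roots} for $\sigma_2$ gives the weight $(\omega_2,-\omega_1|_K)$ for $D_2$, and the one for $\sigma_1$ then gives $(\omega_1,0)$ for $D_1^+$.

\section{Application to spherical functions}

Let $(G,H,P)$ be a {\em multiplicity free system}: $H\subseteq G$ is a connected reductive subgroup, and $P$ is a parabolic subgroup of $H$ that is spherical in $G$. We use the previous notations with $K=P$. Choose opposite Borel subgroups $B_H$ and $B_H^-\subseteq P$ of $H$, with common torus $T_H$, so that $\Chi(H)\subseteq\Chi(P)\subseteq\Chi(T_H)=\Chi(B_H)$.

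Let $\chi\in\Chi(P)$ be dominant, and let $\pi\colon H\to\GL(V)$ be irreducible of highest weight $\chi$. Denote by $E^\chi$ the space of regular maps $F\colon G\to\End(V)$ with $F(h_1gh_2)=\pi(h_1)F(g)\pi(h_2)$ for all $h_1,h_2\in H$ and $g\in G$. It is a module over $E^0=\CC[G]^{H\times H}$. Up to normalization, the {\em spherical functions} of type $\chi$ are the non-zero $F\in E^\chi$ whose entries are matrix coefficients of a single simple $G$-module.

\subsection{A polynomial ring}

Consider the $\Chi(P)$-graded algebra $A=\bigoplus_\psi A_\psi\subseteq\CC[G]$, where
\[
A_\psi=\{f\in\CC[G] : f(bgp)=\psi(b)f(g)\psi(p)\text{ for all }b\in B_H,\ g\in G,\ p\in P\}.
\]
An element $F\in E^\chi$ amounts to the $H\times H$-equivariant map $V\otimes V^*\to\CC[G]$ that sends $w\otimes\ell$ to the function $g\mapsto\ell(F(g^{-1})w)$. The simple module $V\otimes V^*$ has a $B_H\times P$-eigenvector of weight $(\chi,-\chi)$. By highest weight theory, evaluation at this vector is an isomorphism
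\[
E^\chi\cong A_{-\chi}.
\]
For $\chi=0$ it is an isomorphism of algebras $E^0\cong A_0$, and the module structures correspond.

For $a\in\ZZ_{\ge0}^\Delta$ put $(\omega_a,\chi_a)=\sum a_D(\omega_D,\chi_D)$, and let $M_a$ be the simple $G$-module spanned by the left translates of $\prod f_D^{a_D}$. By Proposition~\ref{prop:generators}, the right $P$-eigenspace of weight $\psi$ in $\CC[G]$ is the multiplicity free module $\bigoplus_{\chi_a=\psi}M_a$. By the Peter--Weyl theorem, the $P$-eigenspace of weight $\chi_a$ in $M_a^*$ is then a line. In other words, $M_a^*$ contains the simple $H$-module of lowest weight $\chi_a$ exactly once. Dually, $-\chi_a$ is dominant, and $M_a$ contains a $B_H$-eigenvector $\phi_a$ of weight $-\chi_a$, unique up to a scalar. So the $\phi_a$ with $\chi_a=\psi$ form a basis of $A_\psi$. They correspond to the spherical functions. We write $\phi_D$ for $\phi_a$ when $a$ is the unit vector of $D$.

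The next proof is the triangularity argument of \cite[Lemmas~9.10 and~9.11]{PP}, applied to all types at once.

\begin{proposition}\label{prop:polynomial}
The algebra $A$ is the polynomial ring in the variables $\phi_D$, $D\in\Delta$, where $\phi_D$ has degree $\chi_D$.
\end{proposition}

\begin{proof}
The multiplication $M_a\otimes M_b\to\CC[G]$ maps the Cartan component isomorphically onto $M_{a+b}$, and the other components have smaller highest weights in the dominance order. The Cartan projection kills no non-zero decomposable tensor, since it is given by multiplication in the domain $\CC[G/B^u]$. Hence
\begin{equation}\label{eq:triangular}
\phi_a\phi_b\in\CC^\times\phi_{a+b}+\Span_\CC\{\phi_d : \chi_d=\chi_{a+b},\ \omega_d<\omega_{a+b}\}.
\end{equation}
By induction, $\prod\phi_D^{a_D}$ is a non-zero multiple of $\phi_a$ plus lower terms. Only finitely many dominant weights lie below a given one, so the monomials form a basis of $A$.
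\end{proof}

In particular $E^0$ is isomorphic to the monoid algebra of the weight monoid $\Gamma(G/H)=\{\omega_a:\chi_a=0\}$. If this monoid is free, then $E^0$ is a polynomial algebra.

\subsection{Freeness}

The following theorem contains \cite[Theorem~9.12]{PP}, where the system is assumed to be strictly indecomposable and $E^0$ polynomial.

\begin{theorem}\label{thm:free}
Suppose that $E^0$ is factorial, for instance a polynomial algebra. Then for every dominant $\chi\in\Chi(P)$ the $E^0$-module $E^\chi$ has a finite basis, which can be chosen to consist of spherical functions.
\end{theorem}

\begin{proof}
Let $\kappa$ be the sum of the simple coroots of $H$, and let $\Delta_0=\{D\in\Delta:\chi_D\in\Chi(H)\}$. Since $-\chi_D$ is dominant, the integer $\langle-\chi_D,\kappa\rangle$ is zero for $D\in\Delta_0$ and positive otherwise. So the monomials whose degree lies in $\Chi(H)$ are those in the variables $\phi_D$, $D\in\Delta_0$. For the same reason, only finitely many monomials $m$ in the other variables satisfy $\chi+\deg m\in\Chi(H)$, and
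\[
A_{-\chi}=\bigoplus_m\, m\,A_{-\chi-\deg m}.
\]
We claim that every non-zero $A_\mu$ with $\mu\in\Chi(H)$ is generated over $A_0$ by one monomial.

A $P$-eigenvector with weight in $\Chi(H)$ is an $H$-eigenvector. Hence the $(\omega_D,\chi_D)$ with $D\in\Delta_0$ are the free generators of $\widetilde\Gamma(G/H)$. As $H$ is reductive, a finite-dimensional $G$-module has an $H$-eigenvector of weight $\mu$ if and only if its dual has one of weight $-\mu$. Thus $(\omega,\mu)\mapsto(\omega^*,-\mu)$, where $\omega^*$ is the dual highest weight, is an involution of the monoid $\widetilde\Gamma(G/H)$. It permutes the generators, and fixes none with $\chi_D\ne0$ because $\Chi(H)$ is torsion-free. So the variables $\phi_D$, $D\in\Delta_0$, of non-zero degree can be listed as $x_1,y_1,\dots,x_k,y_k$, with $\deg x_i=\mu_i=-\deg y_i$.

The $\mu_i$ are linearly independent. Otherwise, after renumbering and exchanging some $x_i$ with $y_i$, we have $\sum n_i\mu_i=0$ with integers $n_i\ge0$ and $n_1>0$. Then $\prod x_i^{n_i}$ and $\prod y_i^{n_i}$ lie in $A_0$. The irreducible element $x_1y_1$ of $A_0$ divides their product in $A_0$ but divides neither of them, which contradicts factoriality.

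Hence, if $A_\mu\ne0$, then $\mu=\sum n_i\mu_i$ for unique integers $n_i$. In every monomial of degree $\mu$, the exponent of $x_i$ minus that of $y_i$ equals $n_i$. So
\[
A_\mu=A_0\cdot\prod_{n_i>0}x_i^{n_i}\prod_{n_i<0}y_i^{-n_i},
\]
as claimed. It follows that $A_{-\chi}$ has a finite $A_0$-basis consisting of monomials.

Let $\mathcal B\subseteq\ZZ_{\ge0}^\Delta$ be the set of their exponents. Every $a$ with $\chi_a=-\chi$ is uniquely of the form $b+s$, with $b\in\mathcal B$, $s\in\ZZ_{\ge0}^\Delta$ and $\chi_s=0$. By \eqref{eq:triangular}, the products $\phi_b\phi_s$ form a $\CC$-basis of $A_{-\chi}$. Hence the $\phi_b$, $b\in\mathcal B$, form an $A_0$-basis as well.
\end{proof}

The weights $\omega_b$, $b\in\mathcal B$, make up what is called the bottom of the $\chi$-well in \cite{PP}. When $E^0$ is polynomial, the coordinates of the spherical functions in this basis are the vector-valued orthogonal polynomials of \cite{KPR,PP}.

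\end{document}
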